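# A short proof of the structure theorem for isotropic solutions of the vacuum weighted Einstein equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez and Mojón-Álvarez proved that an isotropic solution of the vacuum weighted Einstein equation has nilpotent Ricci operator and is a Brinkmann wave or a Kundt spacetime. We give a half-page proof that uses no frame, eigenvalues or normal form for the Ricci operator. We also derive their three-dimensional classification by a single hand computation. This reduces the three free functions in their Kundt family to two, which are complete local invariants.

## 1. Introduction

Let $(M,g)$ be a connected Lorentzian manifold of dimension $n\ge 3$ and signature $(-,+,\dots,+)$. Write $\rho$, $\operatorname{Ric}$ and $\tau$ for its Ricci tensor, Ricci operator and scalar curvature. For a smooth function $h>0$ and a constant $\Lambda$, the *vacuum weighted Einstein equation* is
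$$
h\rho-\operatorname{Hes}_h+(\Delta h+\Lambda)\,g=0. \tag{1}
$$
A solution is *isotropic* if $\nabla h$ is lightlike, that is, nonzero and null.

We use the definitions of [1]. A *Brinkmann wave* is a spacetime with a parallel lightlike line field. A *Kundt spacetime* has a lightlike geodesic vector field $V$ whose expansion, shear and twist vanish. These scalars are
$$
\theta=\frac{\nabla_iV^i}{n-2},\qquad
\sigma^2=\nabla^iV^j\,\nabla_{(i}V_{j)}-(n-2)\theta^2,\qquad
\omega^2=\nabla^iV^j\,\nabla_{[i}V_{j]} .
$$
A field of endomorphisms $B$ is *$k$-step nilpotent* if $B^k\equiv0$ and $B^{k-1}\not\equiv0$.

The following is the main theorem of [1] (Theorem 1.3 there), together with the conclusions of its key Lemma 3.2.

**Theorem 1.** *Every isotropic solution of (1) satisfies $\tau=\Lambda=\Delta h=0$ and $h\rho=\operatorname{Hes}_h$. Moreover, one of the following holds.*

1. *$(M,g)$ is Ricci-flat and $\operatorname{Hes}_h=0$.*
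2. *$\operatorname{Ric}$ is 2-step nilpotent and $(M,g)$ is a Brinkmann wave.*
3. *$\operatorname{Ric}$ is 3-step nilpotent and $(M,g)$ is a Kundt spacetime.*

### The previous proof

The only earlier proof I know is the original one. The later papers [2, 3] quote the result from [1]. (The subject is also covered in the thesis [7], whose full text I have not consulted.)

After showing that $\tau$ is constant, the proof in [1] has five stages:

1. It computes the Ricci eigenvalue $\alpha$ of $\nabla h$.
2. It invokes the normal form of a Lorentzian self-adjoint operator with a null eigenvector. This gives an adapted frame and further unknowns $\beta_i,\mu,\nu$.
3. It uses the Bianchi identity a second time, expanding $(\operatorname{div}\rho)(\nabla h)$ in that frame and evaluating three groups of covariant derivatives.
4. It compares the eigenvalues of the Ricci and Hessian operators to obtain a vanishing sum of squares.
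5. It reads the three cases from $\mu$ and $\nu$.

### What is new

Section 2 replaces stages 1–4 by the one-line identity (6) and the fact that a symmetric matrix whose square has zero trace is zero. The result is that the Hessian operator maps
$$
TM\longrightarrow(\nabla h)^\perp\longrightarrow\mathbb R\nabla h\longrightarrow0 .
$$
All assertions of the theorem follow from this chain. No result of [1] is assumed, and no operator is diagonalized or put in normal form.

Section 3 is not needed for Theorem 1. It reproves and sharpens the other principal result of [1], the classification in dimension three.

The ingredients are classical. The two-line proof that $\tau$ is constant is the one in [1], where it is credited to Fischer and Marsden [5]. Identity (6) is Bochner's formula for a null gradient, or equivalently the null Raychaudhuri equation. Passing to the Euclidean quotient $V^\perp/\mathbb RV$ is standard in that setting [6, §4.2]. Bochner's formula was used towards an analogous nilpotency theorem for locally homogeneous steady gradient Ricci solitons in [4, §§1.4, 2.3]. The simplification comes from noticing that equation (1) makes every term of that formula vanish except the square of the Hessian.

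## 2. Proof of Theorem 1

We use two textbook facts, the contracted Bianchi identity and the contracted Ricci identity:
$$
\operatorname{div}\rho=\tfrac12\,d\tau,\qquad
\operatorname{div}\operatorname{Hes}_f=d\Delta f+\rho(\nabla f,\cdot). \tag{2}
$$
By the product rule, the second one says that for every vector field $Y$,
$$
\operatorname{div}(\nabla_Y\nabla f)=\operatorname{tr}(\nabla\nabla f\circ\nabla Y)+Y(\Delta f)+\rho(\nabla f,Y). \tag{3}
$$
Put
$$
V=\nabla h,\qquad AX=\nabla_XV . \tag{4}
$$
Thus $A$ is the self-adjoint operator associated with $\operatorname{Hes}_h$, and $AV=\frac12\nabla\big(g(V,V)\big)=0$.

**Step 1: $\operatorname{tr}A^2=0$.** By (2), the divergence of (1) is $\frac12h\,d\tau=0$, so $\tau$ is constant. The trace of (1) is
$$
(n-1)\Delta h=-\tau h-n\Lambda . \tag{5}
$$
Since $V(h)=g(V,V)=0$, this gives $V(\Delta h)=0$. Evaluating (1) on $(V,V)$ gives $\rho(V,V)=0$. Hence, by (3),
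$$
0=\operatorname{div}(AV)=\operatorname{tr}A^2+V(\Delta h)+\rho(V,V)=\operatorname{tr}A^2. \tag{6}
$$

**Step 2: linear algebra.** Since $A$ is self-adjoint and $AV=0$, its image lies in $V^\perp$. So $A$ preserves the flag $\mathbb RV\subset V^\perp\subset TM$ and induces zero on $\mathbb RV$ and on $TM/V^\perp$. Therefore $\operatorname{tr}A^2=\operatorname{tr}\bar A^2$, where $\bar A$ is the operator induced on $V^\perp/\mathbb RV$.

The metric on this quotient is positive definite and $\bar A$ is self-adjoint, so (6) forces $\bar A=0$. Thus
$$
A(TM)\subset V^\perp,\qquad A(V^\perp)\subset\mathbb RV,\qquad AV=0. \tag{7}
$$

**Step 3: conclusion.** By (7), $A^3=0$, and so $\Delta h=\operatorname{tr}A=0$. As $h$ is not constant, (5) gives $\tau=\Lambda=0$. Equation (1) now reads $h\operatorname{Ric}=A$. In particular $\operatorname{Ric}^3=0$.

- If $\operatorname{Ric}=0$, then $\operatorname{Hes}_h=0$.
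- If $\operatorname{Ric}^2=0$, then $g(AX,AX)=g(A^2X,X)=0$ for every $X$. A null vector in $V^\perp$ is a multiple of $V$, so $\nabla_XV\in\mathbb RV$. Hence the line field $\mathbb RV$ is parallel and $(M,g)$ is a Brinkmann wave.
- In every case, $V$ is geodesic because $AV=0$, and twist-free because it is a gradient. Its expansion and shear vanish because $\operatorname{tr}A=\operatorname{tr}A^2=0$. Hence $(M,g)$ is Kundt. ∎

**Remark.** Positivity of $h$ is unnecessary. Since $dh\neq0$, the set $\{h\ne0\}$ is dense, and each cancellation of $h$ above is justified by continuity.

The theorem therefore applies directly to isotropic solutions of the critical point equation
$$
(1+f)\rho-\operatorname{Hes}_f+\Big(\Delta f-\frac{\tau}{n}\Big)g=0,\qquad \tau\ \text{constant},
$$
discussed in [1, Remark 4.8]. Indeed, this is (1) with $h=1+f$ and $\Lambda=-\tau/n$.

## 3. The classification in dimension three

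The proof of [1, Theorem 1.4] uses the coordinate forms of Kundt and Brinkmann metrics, a criterion of Leistner for $pp$-waves, and separate curvature computations for the two cases. Here we build coordinates directly from (7) and treat both cases with one computation.

Products of 1-forms are symmetric, so $2\,dr\,dv=dr\otimes dv+dv\otimes dr$.

**Theorem 2.** *Let $(M,g,h)$ be a three-dimensional isotropic solution of (1), and let $p\in M$.*

*(a) If $\operatorname{Ric}^2=0$ near $p$, then there are coordinates near $p$ in which $g$ is the plane wave*
$$
g=2\,du\,dv-\frac{\alpha''(v)}{\alpha(v)}\,x^2\,dv^2+dx^2,\qquad h=\alpha(v).
$$
*Here $\alpha''\neq0$ exactly where $\operatorname{Ric}\ne0$.*

*(b) If $\operatorname{Ric}^2\neq0$ at $p$, then there are coordinates near $p$, with $v,x>0$, in which $h=v$ and*
$$
g=dx^2+x^2\left\{2\,dr\,dv+\left[\Big(r-\frac{\log x}{v}\Big)^2-\frac{2\log x}{v^2}+a(v)+\frac{b(v)}{x}\right]dv^2\right\}. \tag{8}
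$$
*These coordinates, and hence the functions $a$ and $b$, are uniquely determined by $(g,h)$.*

*Conversely, these formulas give isotropic solutions with $\Lambda=0$ for all $a,b$ and for all $\alpha>0$ with $\alpha'\ne0$.*

**Proof.**

**Step 1: a function with unit gradient.** Near $p$, choose $y$ with $V(y)=0$ and $dy\wedge dh\ne0$. Then $\nabla y\in V^\perp\setminus\mathbb RV$ is spacelike. By (7),
$$
V\big(|\nabla y|^2\big)=2g(\nabla_{\nabla y}\nabla y,V)=-2g(\nabla y,A\nabla y)=0 .
$$
So $|\nabla y|$ is a function of $(h,y)$. Integrating at fixed $h$, we obtain a function $x=\int dy/|\nabla y|$ with
$$
V(x)=0,\qquad |\nabla x|=1. \tag{9}
$$

Put $E=\nabla x$ and $S=\nabla E$, so that $V^\perp=\operatorname{span}\{V,E\}$. By (7), $AE=-mV$ for some function $m$.

This function vanishes exactly where $A^2$ does. Indeed, if $m=0$ then $A$ kills $V^\perp$, which contains its image. Conversely, if $A^2=0$ then $A(TM)\subset\mathbb RV$ as in Section 2, so $AE=0$ by self-adjointness.

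Differentiating (9) gives $SV=-AE=mV$ and $SE=0$. Also $g(SX,V)=m\,g(X,V)$ for all $X$. So $S$ is triangular with respect to the flag $\mathbb RV\subset V^\perp\subset TM$, with diagonal $(m,0,m)$, while $A$ is strictly triangular. Hence
$$
\Delta x=2m,\qquad \operatorname{tr}S^2=2m^2,\qquad \operatorname{tr}(AS)=0 .
$$
Recall that $\operatorname{div}V=\Delta h=0$, and that $\rho=\operatorname{Hes}_h/h$ vanishes on $V^\perp\times V^\perp$. Applying (3) with $(f,Y)=(h,E)$ and with $(f,Y)=(x,E)$ gives
$$
V(m)=0,\qquad E(m)=-m^2. \tag{10}
$$

**Step 2: coordinates.** In case (a) we have $m=0$, and we set $w(x)=1$.

In case (b), change the sign of $x$ if necessary so that $m>0$. By (10), $\nabla(1/m)\in E+\mathbb RV$. So $1/m$ also satisfies (9), and it yields the same function $m$ because $AV=0$. We may therefore take $x=1/m$, and we set $w(x)=x$.

In both cases $m=w'/w$ and $w''=0$. Since $[E,V]=AE-SV=-2mV$, the independent fields $E$ and $w^2V$ commute. Hence there is a function $r$ with $E(r)=0$ and $w^2V(r)=1$.

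With $v=h$, the functions $(r,v,x)$ are coordinates in which $\partial_x=\nabla x$ and $\partial_r=w^2\nabla v$. This means that
$$
g=dx^2+\gamma_x,\qquad \gamma_x=w(x)^2\big(2\,dr\,dv+K\,dv^2\big) \tag{11}
$$
for some function $K(r,v,x)$.

**Step 3: the field equations.** Consider any metric of the form (11) with $w''=0$, and put $m=w'/w$. The slices $x=\text{const}$ have shape operator
$$
S=\tfrac12\gamma_x^{-1}\partial_x\gamma_x=m\,\mathrm{Id}+\tfrac12K_x\,dv\otimes\partial_r .
$$
Their Levi-Civita connection $D$ satisfies $D\partial_r=\frac12K_r\,dv\otimes\partial_r$. It follows that their Gauss curvature is $\kappa=K_{rr}/(2w^2)$ and that $\operatorname{div}_{\gamma_x}S=\frac12K_{rx}\,dv$.

For $Y,Z$ tangent to the slices, the contracted Gauss, Codazzi and Riccati equations (see, for example, [8, §4]) are
$$
\begin{aligned}
\rho(\partial_x,\partial_x)&=-\partial_x\operatorname{tr}S-\operatorname{tr}S^2,\\
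\rho(\partial_x,Y)&=(\operatorname{div}_{\gamma_x}S)(Y)-Y(\operatorname{tr}S),\\
\rho(Y,Z)&=\gamma_x\big((\kappa\,\mathrm{Id}-\partial_xS-(\operatorname{tr}S)S)Y,Z\big).
\end{aligned}
$$
Substituting, and using $m'=-m^2$, we get
$$
\rho=\big(\tfrac12K_{rr}-w'^2\big)\big(2\,dr\,dv+K\,dv^2\big)+K_{rx}\,dv\,dx-\tfrac12(w^2K_x)_x\,dv^2 .
$$
Since $\nabla v=w^{-2}\partial_r$, we also have
$$
\operatorname{Hes}_v=\tfrac12\mathcal L_{\nabla v}\,g=-2m\,dv\,dx+\tfrac12K_r\,dv^2. \tag{12}
$$
For $h=\alpha(v)$, the tensor $\operatorname{Hes}_h=\alpha'\operatorname{Hes}_v+\alpha''dv^2$ is trace-free. So (1) with $\Lambda=0$ is equivalent to
$$
K_{rr}=2w'^2,\qquad
\alpha K_{rx}=-2m\alpha',\qquad
\alpha\,(w^2K_x)_x+\alpha'K_r+2\alpha''=0. \tag{13}
$$

**Step 4: case (a).** Here $w=1$. The first two equations of (13) say that $K_r$ depends only on $v$. Choose $\beta(v)$ with $\beta'>0$ and $\beta''+\frac12K_r\beta'=0$. By (12), the function $\beta(v)$ has zero Hessian.

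The change of coordinates $(r,v)\mapsto(r/\beta'(v),\beta(v))$ preserves the form (11). In the new coordinates $h=\alpha(v)$ with $\alpha=\beta^{-1}$, and $K_r=0$ by (12). The third equation of (13) gives
$$
K=-qx^2+k_1(v)x+k_0(v),\qquad q=\alpha''/\alpha .
$$
Substitute $x=\hat x+s(v)$ and $r=u-s'(v)\hat x+t(v)$, where
$$
2s''+2qs=k_1,\qquad 2t'=qs^2-k_1s-k_0-s'^2 .
$$
The metric becomes $2\,du\,dv-q\hat x^2dv^2+d\hat x^2$. Since $\rho=q\,dv^2$, this proves (a).

**Step 5: case (b).** Here $w=x$ and $\alpha(v)=v$. The first two equations of (13) give
$$
K_r=2r-\frac{2\log x}{v}+c(v).
$$
Taking $r+c(v)/2$ as the new coordinate $r$ preserves the form (11) and removes $c$. Thus
$$
K=\Big(r-\frac{\log x}{v}\Big)^2+k(v,x).
$$
The third equation of (13) becomes $(x^2k_x)_x=-2/v^2$, so
$$
k=-\frac{2\log x}{v^2}+a(v)+\frac{b(v)}{x}.
$$
This is (8).

For uniqueness, take any coordinates in which $h=v$ and (8) holds. By (12),
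$$
g(A\,\cdot,A\,\cdot)=\frac{dv^2}{x^2},\qquad
\operatorname{Hes}_h+\frac2x\,dv\,dx=\Big(r-\frac{\log x}{v}\Big)dv^2 .
$$
The first identity determines $x>0$ from $(g,h)$, and the second then determines $r$.

Finally, both families satisfy (13), which proves the converse. ∎

**Comparison with the form in [1].** The Kundt family of [1, Theorem 1.4(2)] has nonzero components $g_{uv}=g_{xx}=1$, $g_{vx}=-2u/x$ and, with $L=\log x$,
$$
g_{vv}=\frac{u^2}{x^2}+\Big(\alpha_1-\frac{2L}{v}\Big)u
+x^2\Big(\frac{L^2-2L+2}{v^2}+\frac{\alpha_1(1-L)}{v}+\alpha_2\Big)+x\alpha_3 ,
$$
where $\alpha_1,\alpha_2,\alpha_3$ are arbitrary functions of $v$. The off-diagonal components are normalized here as in the proof in [1], where $\nabla v=\partial_u$.

The substitution $r=u/x^2+\alpha_1/2$ turns this metric into (8), with
$$
a=\alpha_2+\frac{2}{v^2}+\frac{\alpha_1}{v}-\frac{\alpha_1^2}{4}-\alpha_1',\qquad b=\alpha_3 .
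$$
So Theorem 2 recovers the classification of [1]. It also shows that one can always take $\alpha_1=0$, and that no coordinate freedom remains after doing so.
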